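\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}\newcommand{\sL}{\mathscr L}
\newcommand{\U}{\mathsf U}\newcommand{\T}{\mathsf T}
\newcommand{\sM}{\mathsf M}\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Eu}{Eu}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}
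\DeclareMathOperator{\Sh}{Sh}

\title[Exterior powers and first-strip localization]{Exterior powers and
first-strip localization for two-node quiver Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tang constructed the simple coherent classes with magnetic support $(n,-1)$
for the two-node quiver with gauge group $\GL_1\times\GL_2$, and computed their
normalized difference operators. We give a shorter proof of these results for
every $n\geq1$, every number of matter columns, and every integral electric
twist. On each standard affine chart, a saturated power of the electric line is
an exterior power of an explicit free module over a polynomial ring. This proves
the maximal Cohen--Macaulay property and gives a cancellation-free formula in
Gaussian binomials, from which bar symmetry, bubbling order, and positivity can
be read off. One recursion then yields the shuffle formula, the residue
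identities, and the integral polynomial action.
\end{abstract}
\maketitle
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 14M15, 14F08; Secondary 13C14, 81T60.\par
\noindent\textbf{Keywords.}
K-theoretic Coulomb branch, Koszul-perverse coherent sheaf, factorization
algebra of a polynomial, Fitting ideal, monopole bubbling.

\section{Introduction}
The simple Koszul-perverse sheaves of Cautis--Williams~\cite{CW23} form a basis
of the quantized K-theoretic Coulomb branch of
Braverman--Finkelberg--Nakajima~\cite{BFN}. To write such a sheaf as a
difference operator, one needs its local character at every torus-fixed lattice
in its support, including the singular ones. Tang~\cite{Tang} solved this
problem on the \emph{first strip}, the family of supports $(n,-1)$, for the datum
\begin{equation}\label{eq:datum}
 G=\GL_1\times\GL(V),\qquad V=\C^2,\qquad
 \mathbf N_m=\Hom(\C,V)\oplus\Hom(\C^{m-1},V),\qquad m\geq1,
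\end{equation}
with zero magnetic charge at the first node. Our purpose is to reprove that
result by writing down a basis of each local module.

The proof in~\cite{Tang} has several independent inputs. Depth comes from
rational singularities of the nilpotent cone and the behavior of klt
singularities under quasi-\'etale covers. Characters come from Graham's
vanishing and normalization theorems and flag localization. Bar symmetry uses a
Chevalley involution and Gorenstein reciprocity, and the residue identities use
the Schrader--Shapiro image theorem. None of these is needed below. Apart from
the categorical framework in which the theorems are stated, we use the Schur
basis of the cohomology of a Grassmannian, graded Nakayama, Fitting ideals, and
linear algebra.

Several ingredients have earlier sources. Our charts are spaces of block
companion matrices, as in Mirkovi\'c--Vybornov~\cite{MV}. The description of the
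factorization algebra of a polynomial as an exterior power is due to
Laksov--Thorup~\cite{LT}, following Gatto. We apply it to an ideal
$(z^i,\gamma)$ modeled on the classical rank-one Cohen--Macaulay modules of a
type-$A$ Kleinian surface; see~\cite{BFNline} for the role of those surfaces in
describing line bundles on Coulomb branches. The operators $\sM_n$ of
Section~\ref{sec:factor} and their commutation appear, in another normalization,
in Di Francesco--Kedem~\cite{DFK}. That their monomials represent simple classes
without matter is known from coherent Satake theory~\cite{CW19,FF}. We verify
the identities we need directly. The link between polynomial action and paired
residues goes back to Ginzburg--Kapranov--Vasserot~\cite{GKV}. The splitting of
the matter image, the passage from depth to simplicity, the frame of the electric
line on the cyclic cover, and the final uniqueness argument follow~\cite{Tang};
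these short steps are proved here as well.

We now state the results; the conventions are in Section~\ref{sec:conv}. Fix
$N=n+1\geq2$. Let $U$ be the orbit of $(N-1,-1)$, let $\iota:U\hookrightarrow S$
be its inclusion in its reduced closure, and let $\ell$ be the electric line on
$U$. Put $\ell^{[k]}=\iota_*\ell^k$. The fixed lattices of $S$ have labels
$(p-1,q-1)$, where $p,q\geq0$ and $p+q=N$. Write $x_1,\dots,x_m$ for the source
characters, $e_r$ for their elementary symmetric functions, and $x=e_m$. The
first two theorems are Theorems~1.1 and~1.2 of~\cite{Tang}.

\begin{theorem}\label{thm:geometry}
For all $m\geq1$, $N\geq2$, and $k\in\Z$, the termwise saturation $\cM_k$ of the
intrinsic matter Koszul complex twisted by $\ell^k/x$ is bounded and coherent,
with maximal Cohen--Macaulay coefficients. It is a dg module over the full
ambient algebra, compatibly equivariant for the positive loop group. The object
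$\cM_k[N/2-k]$ is the simple intermediate extension of its open incidence line,
compatibly with the finite-stage transitions.
\end{theorem}

Let $H_i^{p,q}(t,\rho)$, $i\in\Z/N\Z$, be the character of deck sector $i$ of the
normalized regular-orbit cover of the nilpotent slice of type $(p,q)$; see
Section~\ref{sec:shuffle}. Put $\kappa=(a^qb^p)^{1/N}$ and
\[
 \Delta_q=\prod_{\nu=0}^{q-1}(1-u^{N-2\nu}a/b)(1-u^{N-2\nu}b/a).
\]

\begin{theorem}\label{thm:main}
Let $\T_{N,k}=\sum_{p+q=N}C_{p,q}\U_{p-1,q-1}$ be the normalized localization of
$\cM_k[N/2-k]$, with symmetric coefficients $f_{p,q}$.
\begin{enumerate}
\item[(a)] One has $f_{q,p}(b,a)=f_{p,q}(a,b)$, $f_{N,0}=b^{k-m}$, and
\begin{equation}\label{eq:main}
 f_{p,q}=\frac{(-u)^q}{x}\sum_{r=0}^m e_r\kappa^{k-r}
 H^{p,q}_{r-k}(u^2,u^{p-q}b/a)\qquad(p\geq q\geq1).
\end{equation}
All fractional target characters cancel.
\item[(b)] Each $H_i^{p,q}$ is the $\binom Nq$-term shuffle
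sum~\eqref{eq:shuffle}, with shift $(N-\gcd(i,N))/2$.
\item[(c)] Every $f_{p,q}$ is fixed by $u\mapsto u^{-1}$. For $p\geq q\geq1$ one
has $f_{p,q}=(-u)^q\mathcal P/(x\Delta_q)=O(u^q)$. Here $\mathcal P$ is
polynomial in $u$, Laurent in the other characters, has nonnegative integer
coefficients, and satisfies $\mathcal P(u^{-1})=u^{-2pq}\mathcal P(u)$.
\item[(d)] The operator $\T_{N,k}$ lies in the integral residue class: it has
only simple even-root poles, and its residues cancel in pairs. It preserves
$\Z[u^{\pm1},x_1^{\pm1},\dots,x_m^{\pm1}][A^{\pm1},B^{\pm1}]^{\mathfrak S_2}$.
\item[(e)] It is the only operator in that class with top coefficient $b^{k-m}$
whose lower symmetric coefficients are bar-fixed and $O(u)$.
\end{enumerate}
\end{theorem}

Both theorems follow from a more explicit statement. Define balanced Gaussian
binomials by $\prod_{\nu=1}^d(1+yu^{d+1-2\nu})=\sum_s\qb ds y^s$, and put
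\begin{equation}\label{eq:Z}
 Z^i_{p,q}=\sum_s\qb is\qb{N-i}{q-s}a^sb^{i-s}\quad(0\leq i\leq N),
 \qquad Z^{k+N}_{p,q}=a^qb^pZ^k_{p,q}\quad(k\in\Z).
\end{equation}
The two rules agree at $i=N$.

\begin{theorem}\label{thm:closed}
On the standard chart at $(p-1,q-1)$, every $\ell^{[k]}$ is free of rank
$\binom Nq$ over a polynomial subring in $N$ variables. For $p\geq q\geq1$,
\begin{equation}\label{eq:closed}
 f_{p,q}=\frac{\sum_{r=0}^m e_rZ^{k-r}_{p,q}}
 {x\prod_{\nu=0}^{q-1}\bigl(a/b+b/a-u^{N-2\nu}-u^{2\nu-N}\bigr)}.
\end{equation}
\end{theorem}

We treat only the first strip. The separate results of~\cite{Tang} on $(2,-2)$
and on uniqueness for other supports are not reproved.
Section~\ref{sec:geometry} constructs the bases and proves
Theorem~\ref{thm:geometry}. Section~\ref{sec:loc} proves
Theorems~\ref{thm:closed} and~\ref{thm:main}.

\section{Lattices, categories, and normalizations}\label{sec:conv}
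\subsection{The support and the matter complex}
Put $\cO=\C[[z]]$. The variety $S$ consists of the lattices
$L\subset z^{-1}\cO^2$ of colength $N$. It is irreducible and projective, and its
orbits have dimensions $N-2j$, $0\leq j\leq N/2$. Let $Q=z^{-1}\cO^2/L$, with the
endomorphism $T$ given by $z$. The orbit $U$ is the locus where
$zL\to\cO^2/z\cO^2=V$ is nonzero, and $\ell$ is the image of this map. On $U$,
the image $I=TQ$ of $\cO^2$ in $Q$ is a subbundle, with
\begin{equation}\label{eq:coker}
 Q/I=z^{-1}V/z^{-1}\ell .
\end{equation}
The standard basis $\eps_1,\eps_2$ of $V$ has characters $A,B$, and $z$ has
character $t=u^2$. We write $\rho=B/A$. The dual of matter column $v$ carries the
extra character $u^{-1}x_v$.

Let $P=\cO^2/z^{N-1}\cO^2$ and $Y=S\times P^{\oplus m}$. The ambient dg algebra
$\cB$ is the Koszul algebra on $Y$ of the tautological section of $Q^{\oplus m}$.
It presents a finite stage of the derived space of triples $\cR$. Over $U$ this
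section lies in $I^{\oplus m}$. Its Koszul complex there, twisted by $\ell^k/x$,
is the \emph{intrinsic complex} $K_k$, a dg module over $\cB$ through $Q^*\to I^*$.
Since $P\to I$ is onto, $K_k$ resolves the line $\ell^k/x$ on the classical
incidence bundle. We define $\cM_k$ by applying the underived pushforward along
$U\times P^{\oplus m}\hookrightarrow Y$ to each term, and put
\[
 \cF_l=\iota_*\bigl(\Lambda^l((I^*)^{\oplus m})\otimes\ell^k/x\bigr),
 \qquad 0\leq l\leq m(N-1).
\]

\subsection{The categorical framework}
Let $\Phi$ be pushforward to $Y$ followed by derived restriction to the zero
section. Weights refer to the scalar cocharacter of $\GL(V)$, and half-integral
shifts have their usual formal meaning. We use three general facts.
\begin{enumerate}
\item[(K1)] An equivariant coherent complex on the base is perverse if, at the
generic point of each orbit of dimension $d$, its stalk lies in degrees
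$\leq-d/2$ and its local cohomology in degrees $\geq-d/2$. If both bounds are
strict along $S\setminus U$, it has no nonzero subobject or quotient supported
there~\cite{AB}. Replacing each perverse object $\cF$ of weight $w$ by $\cF[-w]$
gives the Koszul-perverse heart of the base.
\item[(K2)] The equivariant coherent category of $\cR$, of each finite stage, and
of its part over $U$ has a bounded Koszul-perverse t-structure for which $\Phi$
is t-exact~\cite[Theorems~1.1 and~3.1]{CW23}. The functor $\Phi$ commutes with
restriction to $U$, and is conservative by graded Nakayama.
\item[(K3)] Over $U$, an equivariant line of weight $w$, pulled back to the
classical incidence bundle and shifted by $[N/2-w]$, is
simple~\cite[Section~3.5]{CW23}.
\end{enumerate}

\subsection{Localization and symmetric coefficients}
Let $\U_{r,s}\psi(A,B)=\psi(t^rA,t^sB)$. For a torus representation $W$ with
characters $w$, put $\Eu(W)=\prod_{v,w}(1-u^{-1}x_v/w)$. Let $L_\mu$ be a fixed
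lattice and $L'_\mu=L_\mu\cap\cO^2$. Abelianization sends the structure sheaf of
the classical fiber of $\cR$ over $L_\mu$ to $\Eu(L_\mu/L'_\mu)\U_\mu$, while
$\Phi$ sends it to $\Eu(\cO^2/L'_\mu)$ times the class of the point. By the
localization theorem~\cite{Thomason}, the coefficient of $\U_\mu$ in the
abelianization of $\cM$ is therefore
\begin{equation}\label{eq:abel}
 \frac{\Eu(L_\mu/L'_\mu)}{\Eu(\cO^2/L'_\mu)}\,\ch_\mu(\Phi\cM).
\end{equation}
Here $\ch_\mu$ is the alternating character of sections on a torus-stable affine
chart that a cocharacter contracts to $L_\mu$.

As in~\cite{Tang}, the \emph{normalized localization} $\T_{N,k}$ is obtained from
the abelianization of $\cM_k$ by substituting $(A,B)\mapsto(-A,-B)$ and
multiplying by $(-u)^{1-k}$. The sign records the shift $[N/2-k]$ relative to
$[(N-2)/2]$. At the label $(p-1,q-1)$ the symmetric variables are
\begin{equation}\label{eq:sym}
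 a=u^{p-1}A,\qquad b=u^{q-1}B .
\end{equation}
The symmetric coefficients are defined by $C_{p,q}=J_{p,q}f_{p,q}(a,b)$. With
$\Theta_h=\prod_{l=0}^{h-1}(1-t^{-l}\rho)$, the normalizers
are~\cite{Gaiotto,Tang}
\[
 J_{p,q}=\frac{(-u)^{1-q}}{\Theta_{p-q}}\quad(p\geq q\geq1),\qquad
 J_{N,0}=-\frac{u}{\Theta_N}\prod_{v=1}^m(1+u^{-1}B/x_v),
\]
and $J_{q,p}(B,A)=J_{p,q}(A,B)$. The bar inverts $u$ and fixes $a,b,x_v$. The
symbol $O(u^d)$ refers to expansion at $u=0$ with $a,b,x_v$ fixed.

Put $\sL=\Z[u^{\pm1},x_1^{\pm1},\dots,x_m^{\pm1},A^{\pm1},B^{\pm1}]$. The
\emph{integral residue class} consists of the Weyl-covariant operators
$\sum_{p+q=N}C_{p,q}\U_{p-1,q-1}$ with the following two properties. Each
coefficient is an element of $\sL$ divided by a product of distinct factors
$1-t^{-h}\rho$, $h\in\Z$. Moreover, for every $h$,
\begin{equation}\label{eq:res}
 \res_hC_{p,q}+\res_hC_{q+h,p-h}=0,\qquad
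 \res_hC=\bigl((1-t^{-h}\rho)C\bigr)\big|_{B=t^hA}.
\end{equation}
Coefficients with a negative index are zero.

\section{Saturation by exterior powers}\label{sec:geometry}
\subsection{The standard charts}
In this subsection and the next we allow $N\geq1$. Let $X_{p,q}\subset S$ be the
open set on which
\begin{equation}\label{eq:monomials}
 z^{-1}\eps_1,\dots,z^{p-2}\eps_1,\quad z^{-1}\eps_2,\dots,z^{q-2}\eps_2
\end{equation}
is a basis of $Q$. These charts cover $S$, because the complement of their union
is projective and torus-stable and has no fixed point. Consider polynomial
matrices
\[
 g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad
 \alpha,\delta\text{ monic of degrees }p,q,\qquad \deg\beta<p,\quad\deg\gamma<q,
\]
and write $\beta=\sum\beta_\nu z^\nu$, and similarly for the other entries. Let
$R$ be the polynomial ring on the $N$ coefficients of $\beta$ and $\gamma$, and
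$R_+$ the ideal they generate. Let $\Gamma$ be the coordinate ring of the scheme
$\det g=z^N$. Thus $\Gamma$ is the universal $R$-algebra over which the monic
polynomial
\[
 \varphi=z^N+\beta\gamma
\]
factors as $\alpha\delta$. All these rings are positively graded if $z$ has
degree $1$, the entries $\alpha,\beta$ have degree $p$, and $\gamma,\delta$ have
degree $q$. Put $E=R[z]/(\varphi)$ and define
\[
 \phi:\Lambda^q_RE\longrightarrow\Gamma,\qquad
 w_1\wedge\dots\wedge w_q\longmapsto\det(w_1,\dots,w_q),
\]
where the determinant is taken in the basis $1,z,\dots,z^{q-1}$ of
$\Gamma[z]/(\delta)$.

\begin{lemma}\label{lem:chart}
The map $\phi$ is an isomorphism, and $X_{p,q}=\Spec\Gamma$, with $zL$ generated
by the columns of $g$.
\end{lemma}
\begin{proof}
The ring $\Gamma/R_+\Gamma$ is defined by $\alpha\delta=z^N$. This is the usual
presentation of the cohomology of the Grassmannian of $q$-planes in $\C^N$. The
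elements $\phi(z^{n_1}\wedge\dots\wedge z^{n_q})$, $0\leq n_1<\dots<n_q<N$, are
the Schur polynomials in the roots of $\delta$ for partitions in a $q\times p$
rectangle, and they form a basis of that ring~\cite[Chapter~14]{Fulton}. By
graded Nakayama, $\phi$ is onto.

If $pq=0$, then $\Gamma=R$. Otherwise $\varphi$ specializes to $z^N+1$, so it has
distinct roots in an algebraic closure $K$ of the fraction field of $R$. The
algebra $\Gamma\otimes_RK$ then has $\binom Nq$ points and dimension at most
$\binom Nq$, so it is $K^{\binom Nq}$. In either case $\phi$ is injective, and
$\Gamma$ is free over $R$ and reduced.

On $X_{p,q}$, expand $z^{p-1}\eps_1$ and $z^{q-1}\eps_2$ in the
basis~\eqref{eq:monomials}. These two relations, multiplied by $z$, are the
columns of a matrix $g$. Its determinant is the characteristic polynomial of $T$,
which is $z^N$ because $S$ is reduced. Conversely, $\Gamma[z]^2/g\Gamma[z]^2$ is
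$\Gamma$-free on $z$ times the monomials~\eqref{eq:monomials}, and is killed by
$z^N$. It defines a family of lattices, which lies in $S$ because $\Gamma$ is
reduced. The two constructions are inverse.
\end{proof}

The columns of $g$ are homogeneous of characters $At^p$ and $Bt^q$. Hence $\beta$
and $\gamma$ have characters $t^q\rho$ and $t^p/\rho$, and
\begin{equation}\label{eq:Pi}
 \ch R=\frac1{\Pi_{p,q}},\qquad
 \Pi_{p,q}=\prod_{l=q-p+1}^{q}(1-t^l\rho)\prod_{l=p-q+1}^{p}(1-t^l/\rho).
\end{equation}

\subsection{A basis for the electric modules}
Write $\chi^k_{p,q}$ for the character of $H^0(X_{p,q},\ell^{[k]})$, and
abbreviate maximal Cohen--Macaulay to MCM. For $0\leq i\leq N$ let $W_i$ be the
ideal $(z^i,\gamma)$ of $E$.

\begin{proposition}\label{prop:basis}
For $0\leq i\leq N$, there is a torus-equivariant isomorphism of $R$-modules
\[
 H^0(X_{p,q},\ell^{[i]})\simeq B^it^{-\binom q2}\otimes\Lambda^q_RW_i .
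\]
If $q\geq1$, then $W_i$ is $R$-free with basis
\begin{equation}\label{eq:basis}
 \gamma,\ z\gamma,\ \dots,\ z^{i-1}\gamma,\quad z^i,\ \dots,\ z^{N-1}.
\end{equation}
For every $k\in\Z$, the sheaf $\ell^{[k]}$ is coherent and MCM, and on $X_{p,q}$
it is $R$-free of rank $\binom Nq$. Its characters are determined by
$\chi^{k+N}_{p,q}=A^qB^pt^{pq}\chi^k_{p,q}$ and
\begin{equation}\label{eq:chi}
 \chi^i_{p,q}=\frac{B^it^{-\binom q2}}{\Pi_{p,q}}\,[y^q]\,G^i_{p,q}(y),\qquad
 G^i_{p,q}(y)=\prod_{\nu=0}^{i-1}(1+yt^{p+\nu}/\rho)\prod_{\nu=i}^{N-1}(1+yt^\nu).
\end{equation}
\end{proposition}
\begin{proof}
If $q=0$, then $\Gamma=R$, the chart lies in $U$, and $\ell$ is generated by
$\beta_0\eps_1+\eps_2$, of character $B$. All assertions on this chart follow.
Assume $q\geq1$.

\emph{Freeness.} The $R$-module $W_i$ is spanned by the $z^d\gamma$ with $d\geq0$
and the $z^d$ with $d\geq i$. For $d\geq i$ we have
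$z^d\gamma=\sum\gamma_\nu z^{d+\nu}\in R_+W_i$. For $d\geq N$ we have
$z^d=-\sum\beta_\nu z^{d-N+\nu}\gamma\in R_+W_i$. By graded Nakayama, the $N$
elements~\eqref{eq:basis} generate $W_i$. Since $\gamma_0\neq0$, the polynomials
$\gamma$ and $\varphi$ are coprime over the fraction field of $R$. Thus $W_i$ has
rank $N$, and \eqref{eq:basis} is a basis. It follows that $\Lambda^qW_i$ is free
and embeds in $\Lambda^qE$. Let $M_i\subset\Gamma$ be its image under $\phi$.

\emph{The module $M_i$ is a Fitting ideal.} Taking traces on
$\Gamma[z]/(\delta)$, we have
\[
 \tr(z^d)\,\phi(w_1\wedge\dots\wedge w_q)
 =\sum_{\nu=1}^q\phi(w_1\wedge\dots\wedge z^dw_\nu\wedge\dots\wedge w_q).
\]
These traces are the power sums of the roots of $\delta$. They generate the
coefficients of $\delta$, hence those of $\alpha=\varphi/\delta$, and so generate
$\Gamma$ over $R$. Therefore $M_i$ is an ideal. It is generated by the maximal
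minors of $\Gamma\otimes_RW_i\to\Gamma[z]/(\delta)$, so it is the zeroth Fitting
ideal of the $\Gamma$-module $\Gamma[z]/(z^i,\gamma,\delta)$.

\emph{Restriction to $U$.} We claim that $M_i=(\gamma_0,\delta_0)^i$ on
$U\cap X_{p,q}$. Locally there, some entry of $g(0)$ is a unit. If $\gamma_0$ or
$\delta_0$ is a unit, both sides are the unit ideal. If $\alpha_0$ is a unit, the
equation $\alpha\delta-\beta\gamma=z^N$ shows that $\delta\in(z^i,\gamma)$ and
$\delta_0\in(\gamma_0)$. The module is then the cokernel of $\gamma$ on
$\Gamma[z]/(z^i)$, a triangular matrix of determinant $\gamma_0^i$. If $\beta_0$
is a unit, exchange $\gamma$ and $\delta$. This proves the claim.

Now $\ell$ is the image of $g(0)$. Projection to the second coordinate identifies
it with $B\otimes(\gamma_0,\delta_0)$, since this ideal is nonzero and the chart
is integral. Hence $\ell^i\simeq B^i\otimes M_i$ on $U\cap X_{p,q}$.

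\emph{Extension.} The ring $\Gamma$ is finite over $R$ and $M_i$ is $R$-free, so
$M_i$ is MCM. As $S\setminus U$ has codimension at least two, $M_i$ equals its
module of sections over $U\cap X_{p,q}$. This proves the isomorphism, because
$\phi$ divides characters by $t^{\binom q2}$. The basis~\eqref{eq:basis}
gives~\eqref{eq:chi}.

Finally $W_N=\gamma E$, so $M_N$ is generated by the determinant of $\gamma$ on
$\Gamma[z]/(\delta)$. Thus $\ell^N$ is trivial on $U\cap X_{p,q}$, with a
generator of character $B^N(t^p/\rho)^q=A^qB^pt^{pq}$. Multiplication by this
generator reduces every $k\in\Z$ to the range already treated.
\end{proof}

\subsection{The matter terms and simplicity}
\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
The charts with $pq=0$ lie in $U$, where $\cF_l$ is locally free. For $p,q\geq1$,
the basis~\eqref{eq:monomials} splits $Q=F\oplus z^{-1}V$, where $F$ is spanned by
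the monomials of nonnegative degree. Since $F\subset I$,
equation~\eqref{eq:coker} gives $I=F\oplus z^{-1}\ell$ over $U$. Hence,
equivariantly for the torus,
\begin{equation}\label{eq:split}
 \cF_l|_{X_{p,q}}\simeq\bigoplus_{r=0}^m
 \Lambda^{l-r}((F^*)^{\oplus m})\otimes\Lambda^r(\C^m)\otimes\ell^{[k-r]}/x,
\end{equation}
where $\C^m$ has characters $ux_1,\dots,ux_m$. By Proposition~\ref{prop:basis},
each $\cF_l$ is coherent and MCM.

Pushforward along an open immersion commutes with flat base change. So
$\cM_k^{-l}$ is the pullback of $\cF_l$ to $Y$, and the linearization of $K_k$
under any sufficiently large jet group pushes forward to one of $\cM_k$. The
differential and the $\cB$-action push forward by functoriality. Thus $\cM_k$ is a
bounded coherent equivariant dg $\cB$-module.

Its terms are flat over $P^{\oplus m}$, and its differential is linear in the
matter coordinates. Since $\cF_l$ has weight $k-l$, we obtain
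\begin{equation}\label{eq:Phi}
 \Phi(\cM_k[N/2-k])=\bigoplus_l\bigl(\cF_l[N/2]\bigr)[-(k-l)].
\end{equation}
At the generic point of the orbit of dimension $N-2j$, the stalk of $\cF_l[N/2]$
lies in degree $-N/2$. By the MCM property its local cohomology lies in degree
$2j-N/2$. These degrees lie on either side of $j-N/2$, strictly so when $j>0$. By
(K1), the object~\eqref{eq:Phi} is in the heart and has no boundary subobject or
quotient. By (K2), the same holds for $\cM_k[N/2-k]$. Its restriction to $U$ is
simple by (K3). Any subobject therefore either vanishes over $U$ or has a
quotient that does, and so is zero or everything. This is the simple intermediate
extension.

Raising the positive matter cutoff is a flat pullback, which commutes with
saturation. Enlarging the negative cutoff or the magnetic support is a closed
pushforward. These transitions preserve the open incidence line
and~\eqref{eq:Phi}, so the argument applies at every stage and on $\cR$.
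\end{proof}

\section{Characters and the localized operator}\label{sec:loc}
\subsection{The closed formula}
Define $\sP^N_k=\sum_{p+q=N}\chi^k_{p,q}\U_{p,q}$. We first show that
\begin{equation}\label{eq:T}
 \T_{N,k}=-\frac{u^{1-k}}{x}\sum_{r=0}^me_ru^r\,\sP^N_{k-r}\,\U_{-1,-1}.
\end{equation}
Let $\mu=(p-1,q-1)$. If $p,q\geq1$, then $L'_\mu=L_\mu$, and $F$ has the character
of $\cO^2/L_\mu$. By~\eqref{eq:split}, the coefficient~\eqref{eq:abel} of $\cM_k$
is $x^{-1}\sum_r(-u)^re_r\chi^{k-r}_{p,q}$. If $q=0$, then $I$ is free on the
chart with the character of $\cO^2/L'_\mu$. The coefficient is
$x^{-1}\chi^k_{N,0}\prod_v(1-ux_v/B)$, which is the same sum. The case $p=0$ is
symmetric. Since $\chi^k_{p,q}$ is homogeneous of degree $k$ in $(A,B)$,
normalization gives~\eqref{eq:T}.

For $p\geq q$ we have $\Pi_{p,q}=\Theta_{p-q}D_{p,q}$, where
\[
 D_{p,q}=\prod_{l=1}^q(1-t^l\rho)(1-t^{p-q+l}/\rho).
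\]
In the variables~\eqref{eq:sym}, $\rho=u^{p-q}b/a$ and $D_{p,q}=\Delta_q$. With
$y'=u^{N+i-1}y$,
\[
 G^i_{p,q}=\prod_{\nu=1}^i(1+y'u^{i+1-2\nu}a/b)
           \prod_{\nu=1}^{N-i}(1+y'u^{N-i+1-2\nu}),
\]
so $[y^q]G^i_{p,q}=u^{q(N+i-1)}b^{-i}Z^i_{p,q}$. Also $A^qB^pt^{pq}=u^Na^qb^p$.
Proposition~\ref{prop:basis} therefore gives, for every $k\in\Z$,
\begin{equation}\label{eq:chiZ}
 \chi^k_{p,q}=\frac{u^{k+pq}Z^k_{p,q}}{\Theta_{p-q}\Delta_q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:closed} and Theorem~\ref{thm:main}\textup{(c)}]
Freeness is part of Proposition~\ref{prop:basis}. Substitute~\eqref{eq:chiZ}
in~\eqref{eq:T} and divide by $J_{p,q}$. At the top label this gives
$f_{N,0}=b^{k-m}$, and for $p\geq q\geq1$ it gives
\begin{equation}\label{eq:fP}
 f_{p,q}=\frac{(-u)^q\mathcal P}{x\Delta_q},\qquad
 \mathcal P=u^{pq}\sum_{r=0}^me_rZ^{k-r}_{p,q}.
\end{equation}
The Weyl element of $\GL(V)$ exchanges $X_{p,q}$ and $X_{q,p}$, which gives Weyl
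covariance and the remaining labels. Formula~\eqref{eq:closed} follows
from~\eqref{eq:fP}, using
\[
 (1-u^da/b)(1-u^db/a)=-u^d(a/b+b/a-u^d-u^{-d}),\qquad
 \sum_{\nu=0}^{q-1}(N-2\nu)=q+pq .
\]

The binomial $\qb ds$ is bar-fixed, has nonnegative integer coefficients, and has
exponents of absolute value at most $s(d-s)$. For each nonzero term
of~\eqref{eq:Z},
\[
 s(i-s)+(q-s)(N-i-q+s)\leq q(i-s)+q(N-i-q+s)=pq .
\]
Hence $\mathcal P$ is a polynomial in $u$ with nonnegative integer coefficients,
and $u^{-pq}\mathcal P$ is bar-fixed. Since $\Delta_q=1+O(u)$, we have
$f_{p,q}=O(u^q)$. Bar invariance is visible in~\eqref{eq:closed}.
\end{proof}

\subsection{Factorization, polynomial action, and residues}\label{sec:factor}
For $d\in\Z$ put
\[
 \sM_d=\frac{B^d}{1-\rho}\,\U_{1,0}+\frac{A^d}{1-1/\rho}\,\U_{0,1}.
\]

\begin{proposition}\label{prop:factor}
The operators $\sM_d$ and $\sM_{d+1}$ commute, and
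$\sP^N_{dN+i}=\sM_{d+1}^{\,i}\sM_d^{\,N-i}$ for $0\leq i\leq N$.
\end{proposition}
\begin{proof}
The rule $C\,\U_{r,s}\mapsto A^sB^rt^{rs}C\,\U_{r,s}$ defines an algebra
automorphism $\tau$. It sends $\sM_d$ to $\sM_{d+1}$ and, by
Proposition~\ref{prop:basis}, $\sP^N_k$ to $\sP^N_{k+N}$. We may therefore take
$d=0$. In both $\sM_0\sM_1$ and $\sM_1\sM_0$, the coefficient of $\U_{2,0}$ is
$B/\Theta_2$, that of $\U_{1,1}$ is $t(A+B)/((1-t\rho)(1-t/\rho))$, and that of
$\U_{0,2}$ is the Weyl reflection of the first. This proves commutation.

Put $\sP^0_0=1$. It suffices to prove $\sP^N_i=\sP^{N-1}_i\sM_0$ for $0\leq i<N$.
Indeed, this gives $\sP^i_0=\sM_0^i$, then $\sP^i_i=\tau(\sM_0^i)=\sM_1^i$, and
then the assertion. In coefficients, the required identity is
\begin{equation}\label{eq:rec}
 \chi^i_{p,q}=\frac{\chi^i_{p-1,q}}{1-t^{q-p+1}\rho}
             +\frac{\chi^i_{p,q-1}}{1-t^{p-q+1}/\rho}.
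\end{equation}
For $q=0$ it follows from $\chi^i_{N,0}=B^i/\Theta_N$, and $p=0$ is symmetric. Let
$p,q\geq1$. By~\eqref{eq:Pi},
\begin{equation}\label{eq:ratio}
 \frac{\Pi_{r+1,s}}{\Pi_{r,s}}=(1-t^{s-r}\rho)\,
 \frac{1-t^{r+1}/\rho}{1-t^{r+1-s}/\rho},\qquad
 \frac{\Pi_{r,s+1}}{\Pi_{r,s}}=(1-t^{r-s}/\rho)\,
 \frac{1-t^{s+1}\rho}{1-t^{s+1-r}\rho}.
\end{equation}
Put $\xi=t^p/\rho$, $G=G^i_{p,q}$, $G_1=G^i_{p-1,q}$, and $G_2=G^i_{p,q-1}$. After
multiplication by $(1-t^{-q}\xi)B^{-i}t^{\binom q2}\Pi_{p,q}$,
equation~\eqref{eq:rec} becomes the coefficient of $y^q$ in
\[
 G(y)-\xi G(y/t)=(1-\xi)G_1+(t^{N-1}-\xi/t)\,yG_2 .
\]
Since $G(y)=(1+yt^{N-1})G_2$ and $G(y/t)=(1+yt^{i-1})G_1$, this says
\[
 (1+y\xi/t)G_2=(1+y\xi t^{i-1})G_1 .
\]
Both sides equal
$\prod_{\nu=-1}^{i-1}(1+y\xi t^\nu)\prod_{\nu=i}^{N-2}(1+yt^\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
For symmetric $\psi\in\sL$,
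\[
 \sM_d\psi=\frac{AB^d\psi(tA,B)-BA^d\psi(A,tB)}{A-B}.
\]
The numerator is antisymmetric, so the quotient is a symmetric element of $\sL$.
By Proposition~\ref{prop:factor} and~\eqref{eq:T}, the operator $\T_{N,k}$
preserves $\sL^{\mathfrak S_2}$.

By~\eqref{eq:chi}, $\Pi_{p,q}C_{p,q}\in\sL$. Up to a unit, $\Pi_{p,q}$ is the
product of the distinct factors $1-t^{-h}\rho$ with $-q\leq h\leq p$ and
$h\neq p-q$. So all poles are simple and of the required form. Now apply $\res_h$
to the Laurent polynomial $\T_{N,k}(A+B)^d$. We obtain
\[
 \sum_{p+q=N}\res_h(C_{p,q})\,(t^p+t^{q+h})^d=0\qquad\text{for all }d\geq0 .
\]
Two labels give the same value of $t^p+t^{q+h}$ exactly when they are equal or are
exchanged by $(p,q)\mapsto(q+h,p-h)$. By the Vandermonde determinant, the residues
sum to zero over each such class. This is~\eqref{eq:res}.
\end{proof}

\subsection{Cover characters and the shuffle sum}\label{sec:shuffle}
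It remains to express the answer in the notation of~\cite{Tang}. Let
$p\geq q\geq1$, and identify the fiber of $Q$ at the fixed lattice with $\C^N$
by~\eqref{eq:monomials}. Its determinant has character
\[
 Q_{\det}=A^pB^qt^{N(N-3)/2-pq}.
\]
Let $e$ be the operator $T$ on this fiber, complete it to a block
$\mathfrak{sl}_2$-triple $(e,h,f)$, and put $\Sigma=e+\ker\ad f$. By the
Clebsch--Gordan rule, the coordinates on $\Sigma$ have characters $t^l$ for
$1\leq l\leq p$, and $t^l,\ t^l\rho,\ t^{p-q+l}/\rho$ for $1\leq l\leq q$. Let
$\Sigma_0$ be the nilpotent locus of $\Sigma$.

Over the regular part of $\Sigma_0$, the regular-orbit cover is given locally by
\[
 \theta^N=\det(v,Tv,\dots,T^{N-1}v),\qquad v\text{ a cyclic vector},
\]
with deck action $\theta\mapsto\zeta\theta$. For $v=z^{-1}\eps_1$ the determinant
has character $\rho^{-q}t^{pq}$, and $\theta$ is given its $N$th root. By
definition, $H_i^{p,q}(t,\rho)$ is the character of the $\zeta^i$-eigenspace of
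functions on the normalization of $\Sigma_0$ in this cover.

\begin{lemma}\label{lem:cover}
With $c=(A^qB^pt^{pq})^{1/N}$, one has
$\chi^k_{p,q}=c^kH^{p,q}_{-k}/\Theta_{p-q}$ for every $k\in\Z$.
\end{lemma}
\begin{proof}
Let $X'\subset X_{p,q}$ be defined by $\deg\beta<q$. The elements
$\left(\begin{smallmatrix}1&\omega\\0&1\end{smallmatrix}\right)$ of $\GL_2(\cO)$
with $\deg\omega<p-q$ act by
$(\alpha,\beta)\mapsto(\alpha+\omega\gamma,\beta+\omega\delta)$. Division of
$\beta$ by $\delta$ gives $X_{p,q}\simeq\mathbb A^{p-q}\times X'$. The first factor
has character $1/\Theta_{p-q}$, and $\ell$ is equivariant. Hence
$\Theta_{p-q}\chi^k_{p,q}=\ch H^0(X'\cap U,\ell^k)$.

Next we identify $X'$ with $\Sigma_0$. For $T\in\Sigma$, let $b(T)$ be the matrix
with columns $T^\nu(z^{-1}\eps_1)$, $\nu<p$, and $T^\nu(z^{-1}\eps_2)$, $\nu<q$.
All coordinates on $\Sigma$ have positive $t$-degree, so the invariant function
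$\det b$ is the constant $1$. Then $\sigma(T)=b(T)^{-1}Tb(T)$ is the block
companion matrix of some $g$. For $\nu\geq q$, the coefficient $\beta_\nu$ has
$t$-degree $q-\nu\leq0$ and vanishes at $e$, so it is zero. Thus $\sigma$ maps
$\Sigma$ equivariantly to the affine space of all $g$ with $\deg\beta<q$. Both
spaces have dimension $p+3q$ and are positively graded by $t$-degree. The
differential $\xi\mapsto\xi+[e,db(\xi)]$ is injective, because
$\ker\ad f\cap\operatorname{im}\ad e=0$. So $\sigma$ is an isomorphism. It
identifies $\Sigma_0$ with $X'$, together with $(Q,T)$.

Replacing a cyclic vector $v$ by $\omega(T)v$ multiplies both $\theta$ and the
class of $v$ in $Q/TQ$ by $\omega(0)$. Thus $v/\theta$ is a frame of $Q/TQ$ on the
cover. By~\eqref{eq:coker}, $\ell\simeq t^{-1}AB\otimes(Q/TQ)^{-1}$. So $\ell$
acquires a frame of deck weight $1$ and character $B(\rho^{-q}t^{pq})^{1/N}=c$.
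Sections of $\ell^k$ on $X'\cap U$ are the $k$th power of this frame times
functions of deck weight $-k$. These functions extend to the normalization, since
the boundary has codimension at least two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
In the variables~\eqref{eq:sym} we have $c=u\kappa$. Lemma~\ref{lem:cover}
and~\eqref{eq:chiZ} give
\begin{equation}\label{eq:HZ}
 \kappa^kH^{p,q}_{-k}(u^2,u^{p-q}b/a)=u^{pq}Z^k_{p,q}/\Delta_q .
\end{equation}
The right side has integral exponents, and \eqref{eq:fP} becomes~\eqref{eq:main}.
The top coefficient and Weyl covariance were obtained with~\eqref{eq:fP}.
\end{proof}

Let $\Sh(p,q)$ be the set of words $w=(w_1,\dots,w_N)$ that interleave the
descending lists $(At^{p-2},\dots,At^{-1})$ and $(Bt^{q-2},\dots,Bt^{-1})$. Let
$\Omega(w)$ be the product of $(1-tw_\nu/w_l)/(1-w_\nu/w_l)$ over the pairs
$\nu<l$ whose letters lie in different lists. For $0\leq i<N$ put
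\[
 I_i=\{1\leq\nu\leq N:\lceil i\nu/N\rceil>\lceil i(\nu-1)/N\rceil\},\qquad
 h_i=\frac{N-\gcd(i,N)}2 .
\]
Thus $|I_i|=i$ and $h_0=0$. Assertion (b) is the identity
\begin{equation}\label{eq:shuffle}
 H_i^{p,q}=\frac{t^{-h_i}Q_{\det}^{-i/N}}{D_{p,q}}
 \sum_{w\in\Sh(p,q)}\Omega(w)\prod_{\nu\in I_i}w_\nu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Read $w$ from right to left as a lattice path from $(0,0)$ to $(p,q)$. The letter
$At^{r-1}$ is the step $(r,s)\to(r+1,s)$, and $Bt^{s-1}$ is the step
$(r,s)\to(r,s+1)$. The factors of $\Omega(w)$ whose first letter is a given step
telescope to the fraction on the right of the corresponding formula
in~\eqref{eq:ratio}. The same paths index the terms of the coefficient of
$\U_{p,q}$ in $\sM_{d_N}\cdots\sM_{d_1}$. There the two kinds of step, taken in
$\sM_{d_\nu}$, contribute
\[
 \frac{(t^sB)^{d_\nu}}{1-t^{s-r}\rho}\qquad\text{and}\qquad
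 \frac{(t^rA)^{d_\nu}}{1-t^{r-s}/\rho}.
\]
Since $r+s=N-\nu$, each numerator is $(t^{N-1-\nu}AB/w_\nu)^{d_\nu}$. Multiplying
\eqref{eq:ratio} along the path shows that the coefficient of $\U_{p,q}$ is
\[
 \frac1{\Pi_{p,q}}\sum_w\Omega(w)\prod_{\nu=1}^N(t^{N-1-\nu}AB/w_\nu)^{d_\nu}.
\]
Take $d_\nu=-1$ for $\nu\in I_i$ and $d_\nu=0$ otherwise. By
Proposition~\ref{prop:factor}, this coefficient is $\chi^{-i}_{p,q}$. As
$c=t^{(N-3)/2}AB\,Q_{\det}^{-1/N}$, Lemma~\ref{lem:cover} gives~\eqref{eq:shuffle}
with the shift
\[
 \sum_{\nu\in I_i}(N-\nu)-\frac{i(N-1)}2
 =\sum_{r=1}^{N-1}\Bigl\lceil\frac{ir}N\Bigr\rceil-\frac{i(N-1)}2 .
\]
The terms indexed by $r$ and $N-r$ add up to $i+1$, except for the $\gcd(i,N)-1$
values of $r$ with $N\mid ir$, where they add up to $i$. The shift is therefore
$h_i$.
\end{proof}

\subsection{Triangular uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(e)}]
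Suppose that two such operators have a nonzero difference, with coefficients
$C'_{p,q}$. Choose $p$ maximal with $C'_{p,q}\neq0$. The top terms cancel, so Weyl
covariance gives $p\geq q\geq1$, and every nonzero coefficient has first index in
$[q,p]$. For $h<0$ or $h>p-q$ the partner in~\eqref{eq:res} is zero, and for
$h=p-q$ it is $C'_{p,q}$ itself. In these cases $\res_hC'_{p,q}=0$.

The kernel of the substitution $B=t^hA$ on $\sL$ is generated by $1-t^{-h}\rho$,
so these poles cancel over $\Z$. Hence $\Theta_{p-q}C'_{p,q}\in\sL$, and the
symmetric coefficient $C'_{p,q}/J_{p,q}$ is a Laurent polynomial. A Laurent
polynomial that is bar-fixed and $O(u)$ is zero. This contradicts the choice
of~$p$.
\end{proof}

\subsection{Two small cases}
For $N=2$ we have $Z^0_{1,1}=u+u^{-1}$ and $Z^1_{1,1}=a+b$. With $m=k=4$,
formula~\eqref{eq:fP} reads
\[
 f_{1,1}=-\frac{u}{x\Delta_1}
 \bigl\{(1+u^2)(a^2b^2+e_2ab+e_4)+u(a+b)(e_1ab+e_3)\bigr\}.
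\]
For $N=4$ we have $Z^2_{2,2}=a^2+(u+u^{-1})^2ab+b^2$, and \eqref{eq:HZ} gives
\[
 H_2^{2,2}=\frac{t+2t^2+t^3+t^2(\rho+\rho^{-1})}{D_{2,2}}.
\]
Both agree with the examples in~\cite[Section~5]{Tang}.

\end{document}
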